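\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\kk}{\mathfrak k}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Stochastic Dirac--Klein--Gordon system below the charge]{The stochastic Dirac--Klein--Gordon system on the line: the full local range and global solutions below the charge}
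\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional Dirac--Klein--Gordon system with multiplicative Stratonovich noise introduced by Dinvay and Selberg. We prove local well-posedness in $H^s\times H^r\times H^{r-1}$ for $s>-1/2$ and $|s|\le r\le s+1$, which is the whole range in which the noiseless system is well posed. Uniqueness holds among all continuous adapted solutions. The solutions are global whenever $s\ge-(\sqrt{17}-1)/8$, for every admissible $r$ and with no moment condition on the data. Global existence was previously known for $s=0$ and $1/4<r<1/2$. If $s>-1/4$ and $r<1/2$, the global result allows space-time white noise in the Klein--Gordon equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
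(-i\partial_t-i\alpha\partial_x+M\beta)\psi&=\phi\beta\psi+\beta\psi\,\xi_1,\\
(\partial_t^2-\partial_x^2+m^2)\phi&=\psi^*\beta\psi+\phi\,\xi_2,
\end{aligned}
\right.
\qquad
\alpha=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
for a spinor $\psi=(\psi_+,\psi_-)\in\mathbb C^2$ and a real field $\phi$, where $t\ge0$, $x\in\R$ and $m,M\ge0$. The noises $\xi_j=\kk_j*\partial_tW$ are built from real kernels $\kk_j$ and a cylindrical Wiener process $W=\sum_kB_ke_k$. Here $(e_k)$ is an orthonormal basis of $L^2(\R,\R)$ and the $B_k$ are independent Brownian motions. Products with the noise are taken in the Stratonovich sense. Put
\[
g_k=\kk_1*e_k,\qquad h_k=\kk_2*e_k,\qquad 2\kappa=\norm{\kk_1}_{L^2}^2=\sum_kg_k(x)^2 .
\]
The It\^o form of \eqref{DKG}, derived in \cite{DS}, is
\begin{equation}\label{Ito}
\left\{
\begin{aligned}
d\psi&=\bigl[-\alpha\partial_x\psi+i(\phi-M)\beta\psi-\kappa\psi\bigr]dt+i\sum\nolimits_k g_k\beta\psi\,dB_k,\\
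d\phi&=\dot\phi\,dt,\\
d\dot\phi&=\bigl[(\partial_x^2-m^2)\phi+\psi^*\beta\psi\bigr]dt+\sum\nolimits_kh_k\phi\,dB_k .
\end{aligned}
\right.
\end{equation}
We want to solve it for all times, with data $(\psi_0,\phi_0,\phi_1)$ in
\[
\mathbf H^{s,r}=H^s(\R,\mathbb C^2)\times H^r(\R,\R)\times H^{r-1}(\R,\R).
\]

The model is due to Dinvay and Selberg \cite{DS}. For $\kk_1\in H^{|s|}$, $\kk_2\in H^{\max(0,r-1)}$ and data with finite second moment, they constructed local solutions, unique in Bourgain spaces, when
\[
s>-\tfrac14,\qquad |s|\le r\le s+1,\qquad 0<r<1+2s .
\]
They showed that the charge $\norm{\psi(t)}_{L^2}^2$ is conserved. From this they deduced global existence for $s=0$ and $1/4<r<1/2$, provided that $\psi_0\in L^p(\Omega,L^2)$ for a large enough $p\ge4$.

More is known in the absence of noise. Global existence goes back to Chadam \cite{Chadam}, and in the charge class to Bournaveas \cite{Bournaveas}. Machihara, Nakanishi and Tsugawa \cite{MNT} proved local well-posedness for
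\begin{equation}\label{range}
s>-\tfrac12,\qquad |s|\le r\le s+1,
\end{equation}
and global well-posedness in the part of this region where $s\ge0$. The problem is ill posed at every point outside \eqref{range}; see Machihara and Okamoto \cite{MO} and the references there. Global solutions of infinite charge were obtained by Selberg \cite{Selberg07}, Tesfahun \cite{Tesfahun} and Candy \cite{Candy13}. The last of these papers covers
\begin{equation}\label{Candy}
-\tfrac16<s<0,\qquad s-\tfrac14+\sqrt{(s-\tfrac14)^2-s}<r\le s+1 .
\end{equation}

We prove that the stochastic system is locally well posed in all of \eqref{range}, and globally well posed at every point of \eqref{range} with
\[
s\ge s_*:=-\frac{\sqrt{17}-1}{8}=-0.3903\ldots
\]
All the kernels admitted in \cite{DS} are allowed, and so are rougher ones. The global region contains the entire local region of \cite{DS}, as well as the deterministic region \eqref{Candy}.

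We use no Bourgain spaces. Instead, we measure solutions by their maximum along characteristics, which suits It\^o integrals because of Doob's inequality. Norms of this kind, and the local form of charge conservation, have been used for deterministic cubic Dirac equations; see Candy \cite{Candy11}, Huh \cite{Huh} and Selberg \cite{Selberg17}. For $s<0$ we add one normal form transformation in the sense of Shatah \cite{Shatah}, carried out with It\^o's product rule. Greco, Oh, Sosoe and Wang \cite{GOSW} use It\^o's rule in this way for the KdV equation with additive noise. The truncation in the fixed point argument is that of de Bouard and Debussche \cite{BD99}. Almost conservation of a frequency-weighted charge is the idea of the $I$-method \cite{CKSTT}, applied to the noiseless system in \cite{Tesfahun,Candy13}. Here we propagate the flux through null lines along with the charge, and this lets us treat a long time interval in one step.

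Section \ref{sec:prelim} fixes notation, and the theorems are stated in Section \ref{sec:main}. Sections \ref{sec:HS} and \ref{sec:products} contain the estimates for the noise and for products. The normal form is introduced in Section \ref{sec:NF}, and the local theory follows in Section \ref{sec:local}. Section \ref{sec:charge} treats the charge and its flux, and Section \ref{sec:global} proves global existence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev spaces}
Fix a smooth even function $\theta\colon\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The letters $K,L,N,n,\lambda$ denote numbers in $\{1,2,4,\dots\}$. With $D_x=-i\partial_x$, let $P_{\le K}=\theta(D_x/K)$, $P_1=P_{\le1}$, and $P_K=P_{\le K}-P_{\le K/2}$ for $K\ge2$. For $L\ge16$ put $\widetilde P_L=P_{L/4}+\dots+P_{4L}$. If $P$ is $P_K$ or $P_{\le K}$, then by considering Fourier supports,
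\begin{equation}\label{split}
P(fg)=P(f\,P_{\le8K}g)+\sum_{L>8K}P(\widetilde P_Lf\,P_Lg).
\end{equation}

We use the norms
\[
\norm f_{a,\lambda}=\norm{(\lambda^2+D_x^2)^{a/2}f}_{L^2},\qquad
\norm f_{H^a}=\norm f_{a,1},\qquad
\norm f_{\cA}=\norm f_{L^\infty}+\sup_LL^{1/2}\norm{P_Lf}_{L^2}.
\]
Note that $H^a\subset\cA\subset H^b$ for $b<1/2<a$. The Sobolev product law (see \cite[Theorem 2.2]{DFS}) gives
\begin{equation}\label{product}
\norm{fg}_{H^c}\lesssim\norm f_{H^a}\norm g_{H^b}\quad\text{if } a+b\ge0,\ \ c\le\min(a,b),\ \ c<a+b-\tfrac12 .
\end{equation}
In particular $H^a\cdot H^{-a}\subset H^{-1}$ for $|a|\le1$.

Let $J$ be the Fourier multiplier with symbol $\theta(\xi)+(1-\theta(\xi))/(i\xi)$. It preserves real functions and is an isomorphism from $H^{a-1}$ onto $H^a$. The symbol of $1-J\partial_x$ is smooth and compactly supported.

\subsection{Norms along characteristics}
Let $I=[t_0,t_1]$. For a function $f$ on $I\times\R$ write $f^\pm(t,y)=f(t,y\pm t)$, and define Banach spaces by
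\[
\norm f_{X_\pm}=\norm{f^\pm}_{L^2_yC_t},\quad
\norm f_{Y_\pm}=\norm{f^\pm}_{L^2_yL^1_t},\quad
\norm f_{F_\pm}=\norm{f^\mp}_{L^\infty_yL^2_t},\quad
\norm f_{Z_\pm}=\norm{f^\mp}_{L^\infty_yL^1_t}.
\]
We display the interval when necessary. From $f^\mp(t,y)=f^\pm(t,y\mp2t)$ and Minkowski's inequality,
\begin{equation}\label{embed}
\norm f_{C_tL^2_x}+\norm f_{F_\pm}\lesssim\norm f_{X_\pm},\qquad
\norm f_{Z_\pm}\le|I|^{1/2}\norm f_{F_\pm},\qquad
\norm f_{Y_\pm}\le\norm f_{L^1_tL^2_x}.
\end{equation}
H\"older's inequality gives
\begin{equation}\label{Holder}
\norm{fg}_{Y_\pm}\le\norm f_{L^2_{t,x}}\norm g_{F_\mp},\qquad
\norm{fg}_{Y_\pm}\le\norm f_{X_\pm}\norm g_{Z_\mp},\qquad
\norm{fg}_{L^1_{t,x}}\le\norm f_{X_\pm}\norm g_{Y_\pm}.
\end{equation}
For spinors we use the charge-flux norm
\[
\norm w_E=\norm w_{C_tL^2_x}+\norm{w_+}_{F_+}+\norm{w_-}_{F_-}.
\]
Since $v^*\beta w=\overline{v_+}w_-+\overline{v_-}w_+$, it follows from \eqref{Holder} that, for either sign,
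\begin{equation}\label{trilinear}
\norm{f\,v^*\beta w}_{L^1_{t,x}}\lesssim|I|^{1/2}\norm f_{X_\pm}\norm v_E\norm w_E .
\end{equation}

All these norms are invariant under translations in $x$, so convolution in $x$ with an $L^1$ kernel is bounded for each of them. If $V$ is any of the above space-time spaces, we set
\[
V^0=V,\qquad \norm f_{V^a}^2=\sum_KK^{2a}\norm{P_Kf}_V^2\quad(a\ne0).
\]
Then $V^a\subset V^b$ for $a\ge b$. Also $(L^2_{t,x})^a=L^2_tH^a$, $X^a_\pm\subset C_tH^a$ and $L^1_tH^a\subset Y^a_\pm$.

\subsection{Deterministic and stochastic integrals}
The filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfies the usual conditions. Write $d_\pm f=df\pm\partial_xf\,dt$ and $S_\pm(t)f=f(\cdot\mp t)$. The equation $d_\pm f=A\,dt+\sum_kG_k\,dB_k$ on $I$ is equivalent to $f=S_\pm(t-t_0)f(t_0)+\cD_\pm A+\cS_\pm G$, where
\[
\cD_\pm A=\int_{t_0}^tS_\pm(t-t')A(t')\,dt',\qquad
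\cS_\pm G=\sum_k\int_{t_0}^tS_\pm(t-t')G_k(t')\,dB_k(t').
\]
For all $a\in\R$ and progressively measurable $G$,
\begin{gather}
\norm{S_\pm(t)f}_{X^a_\pm}\sim\norm f_{H^a},\qquad
\norm{\cD_\pm A}_{X^a_\pm}\le\norm A_{Y^a_\pm},\qquad
\norm{\cD_\pm A}_{Z^a_\pm}\le\norm A_{(L^1_{t,x})^a},\label{Duhamel}\\
\E\norm{\cS_\pm G}_{X^a_\pm}^2\lesssim\E\int_I\norm{G}_{\ell^2H^a}^2\,dt .\label{Doob}
\end{gather}
It suffices to check these for $a=0$. The bounds for $\cD_\pm$ follow from $|(\cD_\pm A)^\pm(t,y)|\le\int_I|A^\pm(t',y)|\,dt'$. If $G^\pm$ is an elementary process, then $(\cS_\pm G)^\pm(\cdot,y)$ is a continuous scalar martingale for each $y$. Doob's inequality and integration in $y$ give \eqref{Doob}, and the general case follows by density. Stochastic integrals of continuous adapted processes on a random interval $[0,\tau)$ are defined by localisation.

We shall repeatedly use the following observation. If $\gamma\ge0$ is finite and nondecreasing, and
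\begin{equation}\label{step}
\gamma(t+\delta)\le C\gamma(t)+C\delta^{1/2}\gamma(t+\delta)\qquad(t\ge0,\ 0<\delta\le1),
\end{equation}
then $\gamma(T)\le C'\gamma(0)$, where $C'$ depends only on $C$ and $T$. Indeed, one fixes $\delta$ with $C\delta^{1/2}\le1/2$ and iterates.

\section{Main results}\label{sec:main}

For a real kernel $\kk\in\bigcup_aH^a$, put
\[
[\kk]_{a,b}^2=\sup_{\eta\in\R}\ \jb\eta^{-2a}\int_\R\jb\xi^{2b}\,|\widehat\kk(\xi-\eta)|^2\,d\xi,\qquad \jb\xi=(1+\xi^2)^{1/2}.
\]
Our standing hypothesis is
\begin{equation}\label{noise}
\kk_1\in H^{|s|},\qquad [\kk_2]_{r,r-1}<\infty .
\end{equation}
By Lemma \ref{lem:HS} below, the It\^o integrals in \eqref{Ito} are then defined in $\mathbf H^{s,r}$.

\begin{definition}\label{def}
Assume \eqref{range} and \eqref{noise}, and let $\tau$ be a stopping time. A \emph{solution on $[0,\tau)$} is an adapted process $\mathbf u=(\psi,\phi,\dot\phi)$ with paths in $C([0,\tau),\mathbf H^{s,r})$ that satisfies the time-integrated form of \eqref{Ito} in $H^{-2}$. The product $\phi\psi$ is defined by \eqref{product}. If $s<0$, we interpret
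\begin{equation}\label{limit}
\int_0^t\psi^*\beta\psi\,dt'=\lim_{n\to\infty}\int_0^t(P_{\le n}\psi)^*\beta P_{\le n}\psi\,dt',
\end{equation}
where the limit is taken in $H^{-2}$, in probability on $\{t<\tau\}$.
\end{definition}

The existence of this limit is not an additional requirement. By Lemma \ref{lem:NF}, it follows from the Dirac equation.

\begin{theorem}[Local well-posedness]\label{thm:local}
Assume \eqref{range} and \eqref{noise}. For every $\mathcal F_0$-measurable $\mathbf u_0\colon\Omega\to\mathbf H^{s,r}$ there are a stopping time $\tau>0$ and a solution $\mathbf u$ on $[0,\tau)$ with $\mathbf u(0)=\mathbf u_0$, such that the following hold.
\begin{enumerate}
\item[(i)] If $\mathbf u'$ is any solution on $[0,\tau')$ with the same data, then almost surely $\tau'\le\tau$ and $\mathbf u'=\mathbf u$ on $[0,\tau')$.
\item[(ii)] Almost surely on $\{\tau<\infty\}$, we have $\limsup_{t\nearrow\tau}\norm{\psi(t)}_{H^s}=\infty$.
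\item[(iii)] If $\mathbf u_0^j\to\mathbf u_0$ in probability in $\mathbf H^{s,r}$, then for all $T,\epsilon>0$ the corresponding solutions satisfy
\[
\mathbb P\Bigl(\tau\wedge\tau^j>T,\ \sup_{t\le T}\norm{\mathbf u^j(t)-\mathbf u(t)}_{\mathbf H^{s,r}}\le\epsilon\Bigr)\to\mathbb P(\tau>T).
\]
\item[(iv)] If $s\ge0$, then almost surely $\norm{\psi(t)}_{L^2}=\norm{\psi_0}_{L^2}$ for all $t<\tau$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Global existence]\label{thm:global}
Assume \eqref{range}, \eqref{noise} and $s\ge s_*=-(\sqrt{17}-1)/8$. If $s<0$, assume also that $\kk_2\in L^2$ or, more generally, that
\begin{equation}\label{noise2}
[\kk_2]_{|s|,\rho-1}<\infty\quad\text{for some }\rho\in(2|s|,1).
\end{equation}
Then $\tau=\infty$ almost surely, for all $\mathcal F_0$-measurable data.
\end{theorem}

\begin{remark}
For $r\ge0$ we have $\jb\xi^{r-1}\jb\eta^{-r}\lesssim\jb{\xi-\eta}^{\max(r-1,-r)}$. So $\kk_2\in H^{\max(r-1,-r)}$ suffices for the second condition in \eqref{noise}, and the kernels of \cite{DS} satisfy both \eqref{noise} and \eqref{noise2}. The solutions of \cite{DS} satisfy Definition \ref{def}, because $P_{\le n}\to1$ strongly in Bourgain spaces. Hence each of them extends to a global solution.
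\end{remark}

\begin{remark}
Space-time white noise $\xi_2$ corresponds to $\widehat\kk_2=1$. In that case $[\kk_2]_{a,b}<\infty$ for $a\ge0$ and $b<-1/2$. Thus Theorem \ref{thm:local} applies when $|s|\le r<1/2$, and Theorem \ref{thm:global} applies if in addition $s>-1/4$.
\end{remark}

\begin{remark}
Zero kernels are admitted, so by \cite{MNT,MO} the region \eqref{range} in Theorem \ref{thm:local} cannot be enlarged. For the same reason the range of $r$ in Theorem \ref{thm:global} is optimal. We do not claim that $s_*$ is optimal, and for $-1/2<s<s_*$ we obtain only the local result.
\end{remark}

We now describe the proofs. Put $\phi_\pm=\frac12(\phi\mp J\dot\phi)\in H^r(\R,\R)$, so that $\phi=\phi_++\phi_-$ and $J\dot\phi=\phi_--\phi_+$. Then \eqref{Ito} becomes
\begin{align}
d_\pm\psi_\pm&=\bigl[i\phi\psi_\mp+\ell_\pm\bigr]dt+i\sum\nolimits_kg_k\psi_\mp\,dB_k,\label{Dirac}\\
d_\pm\phi_\pm&=\bigl[\mathcal L_\pm\mp J\re(\overline{\psi_+}\psi_-)\bigr]dt\mp\tfrac12\sum\nolimits_kJ(h_k\phi)\,dB_k,\label{KG}
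\end{align}
where
\[
\ell_\pm=-iM\psi_\mp-\kappa\psi_\pm,\qquad
\mathcal L_\pm=\tfrac12(1-J\partial_x)(\dot\phi\pm\partial_x\phi)\pm\tfrac12m^2J\phi .
\]
With $\vec\phi=(\phi_+,\phi_-)$ we have $\norm{\mathcal L_\pm}_{H^{a+1}}\lesssim\norm{\vec\phi}_{H^a}$ for every $a$.

We iterate with $\psi_\pm\in X^s_\pm$ and $\phi_\pm\in C_tH^r$. The first inequality in \eqref{Holder} controls $\phi\psi_\mp$ whenever $r\ge|s|$, and it controls $\overline{\psi_+}\psi_-$ when $s\ge0$. For $s=-\sigma<0$, the normal form replaces the contribution of frequencies above $\lambda$ to the latter product by cubic terms.

The exponent $s_*$ comes from the following count, which is made rigorous in Section \ref{sec:global}. The charge at frequencies below $N$ is $o(N^{2\sigma})$, and it generates a field of that size. This charge is almost conserved as long as the $X_\pm$ norm of $\partial_xP_{\le N}\phi_\pm$ is small compared with $N$. The spinor frequencies below $\lambda$ contribute $o(\lambda^{2\sigma})$ to this norm, and those above $\lambda$ contribute $o(N^{1/2+2\sigma}\lambda^{2\sigma-1})$. For $\lambda=N^{1/(2\sigma)}$, both are $o(N)$ if $4\sigma^2+\sigma\le1$, that is, if $s\ge s_*$.

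\section{Hilbert--Schmidt estimates}\label{sec:HS}

The proof of the next lemma uses the same application of Parseval's identity as \cite{BD07,DS}. The commutator bound \eqref{HS3} will make the Dirac noise a lower order term in the global argument.

\begin{lemma}\label{lem:HS}
Let $a,b,s\in\R$ and $0<\sigma<1/2$, and let $P$ be $P_K$ or $P_{\le K}$. Uniformly in $\lambda$ and $K$,
\begin{align}
\sum\nolimits_k\norm{h_kf}_{H^b}^2&\lesssim[\kk_2]_{a,b}^2\norm f_{H^a}^2,\label{HS1}\\
\sum\nolimits_k\norm{g_kf}_{s,\lambda}^2&\lesssim\norm{\kk_1}_{H^{|s|}}^2\norm f_{s,\lambda}^2,\label{HS2}\\
\sum\nolimits_k\norm{P(g_kf)-g_kPf}_{L^2}^2&\lesssim\norm{\kk_1}_{H^\sigma}^2\norm f_{-\sigma,K}^2 .\label{HS3}
\end{align}
The products are defined first for Schwartz $f$, and then by continuity.
\end{lemma}

\begin{proof}
The functions $\widehat e_k/\sqrt{2\pi}$ form an orthonormal basis of $L^2(\R,\mathbb C)$. So for a bounded symbol $p$ and $\kk\in\{\kk_1,\kk_2\}$,
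\[
\sum_k\Bigl|\int p(\xi,\eta)\,\widehat\kk(\xi-\eta)\,\widehat e_k(\xi-\eta)\widehat f(\eta)\,d\eta\Bigr|^2
=2\pi\int|p(\xi,\eta)\,\widehat\kk(\xi-\eta)\widehat f(\eta)|^2\,d\eta .
\]
Take $p=1$ and integrate in $\xi$ against the relevant weight. This gives \eqref{HS1}. It also gives \eqref{HS2}, since $(\lambda+|\xi|)^s\le(\lambda+|\eta|)^s(1+|\xi-\eta|)^{|s|}$.

For \eqref{HS3}, take $p(\xi,\eta)=\varpi(\xi)-\varpi(\eta)$, where $\varpi$ is the symbol of $P$. It suffices to show that
\[
|p(\xi,\eta)|\lesssim|\xi-\eta|^\sigma(K+|\eta|)^{-\sigma}.
\]
If $|\eta|\le4K$, this follows from $|p|\lesssim\min(1,|\xi-\eta|/K)$. If $|\eta|>4K$, then $p$ vanishes unless $|\xi|\le2K$, and in that case $|\xi-\eta|\ge|\eta|/2$.
\end{proof}

\section{Product estimates}\label{sec:products}

We first transfer H\"older inequalities to nonzero regularity by Bony's paraproduct decomposition \cite{Bony}.

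\begin{lemma}\label{lem:para}
Let $V_1,V_2,V_3$ be among the space-time spaces of Section \ref{sec:prelim}, and suppose that $\norm{fg}_{V_3}\le\norm f_{V_1}\norm g_{V_2}$. Then for $a\ge0$,
\[
\norm{fg}_{V_3^a}\lesssim\norm f_{V_1^a}\norm g_{V_2}+\norm f_{V_1}\norm g_{V_2^a},\qquad
\norm{fg}_{V_3^{-a}}\lesssim\norm f_{V_1^a}\norm g_{V_2^{-a}} .
\]
\end{lemma}

\begin{proof}
We may assume $a>0$. Write
\begin{equation}\label{uL}
fg=\sum_Lu_L,\qquad u_L=P_Lf\,P_{\le L}g+(P_{\le L}-P_L)f\,P_Lg .
\end{equation}
Since $P_Ku_L=0$ for $K>8L$, Young's inequality for sequences gives $\norm{fg}_{V_3^a}^2\lesssim\sum_LL^{2a}\norm{u_L}_{V_3}^2$. The first estimate follows. Next, by \eqref{split} and Cauchy--Schwarz,
\[
\norm{P_K(fg)}_{V_3}\lesssim\norm f_{V_1}\sum_{L\le8K}\norm{P_Lg}_{V_2}+\norm f_{V_1^a}\norm g_{V_2^{-a}} .
\]
Multiplying by $K^{-a}$ and taking the $\ell^2$ norm gives the second estimate.
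\end{proof}

With \eqref{embed} and \eqref{Holder}, the lemma yields, for every $s\in\R$,
\begin{equation}\label{bil1}
\norm{f\psi_\mp}_{Y^s_\pm}\lesssim|I|^{1/2}\norm f_{C_tH^{|s|}}\norm{\psi_\mp}_{X^s_\mp}.
\end{equation}
For $s\ge0$ it also yields
\begin{equation}\label{bil2}
\norm{f\psi_\mp}_{Y^s_\pm}\lesssim|I|^{1/2}\bigl(\norm f_{C_tH^s}\norm{\psi_\mp}_{F_\mp}+\norm f_{C_tL^2}\norm{\psi_\mp}_{X^s_\mp}\bigr).
\end{equation}
We shall take $f=\phi$ and, when $s\ge0$, also $f=\overline{\psi_\pm}$.

The remaining estimates concern functions of $x$ alone.

\begin{lemma}\label{lem:fixed}
Let $0<\sigma<1/2$. Uniformly in $\lambda$,
\begin{align}
\norm{fg}_{\pm\sigma,\lambda}&\lesssim\norm f_\cA\norm g_{\pm\sigma,\lambda},\label{f1}\\
\norm{J(fg)}_\cA&\lesssim\norm f_{-\sigma,\lambda}\norm g_{\sigma,\lambda},\label{f2}\\
\norm{fg}_{H^{-\sigma}}&\lesssim\norm f_{-\sigma,\lambda}\norm g_{1-\sigma,\lambda},\label{f3}\\
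\norm{fg}_{\sigma-1,\lambda}&\lesssim\norm f_{-\sigma,\lambda}\norm g_{H^\sigma}.\label{f4}
\end{align}
\end{lemma}

\begin{proof}
By Bernstein's inequality, the terms in \eqref{uL} satisfy
\[
L^\sigma\norm{u_L}_{L^2}\lesssim\norm f_\cA\sum_{K\le L}(K/L)^{1/2-\sigma}K^\sigma\norm{P_Kg}_{L^2}.
\]
Hence $\norm{fg}_{H^\sigma}\lesssim\norm f_\cA\norm g_{H^\sigma}$. Since $\norm g_{\sigma,\lambda}\sim\norm g_{H^\sigma}+\lambda^\sigma\norm g_{L^2}$, we get \eqref{f1} with the plus sign. The other sign follows by duality.

By \eqref{f1}, $|\int fgw\,dx|\lesssim\norm w_\cA\norm f_{-\sigma,\lambda}\norm g_{\sigma,\lambda}$. The kernel of $J$ belongs to $\cA$. Indeed, its Fourier transform is $O(\jb\xi^{-1})$, and it differs by an integrable function from $(1+i\xi)^{-1}$, which is the transform of the bounded function $e^{-x}\mathbf 1_{x>0}$. Taking for $w$ the reflected translates of this kernel, we bound $\norm{J(fg)}_{L^\infty}$. Next take $w=L^{1/2}J^*P_Lv$ with $\norm v_{L^2}=1$. Then $\norm w_\cA\lesssim1$, and we obtain the bound for $L^{1/2}\norm{P_LJ(fg)}_{L^2}$. This proves \eqref{f2}.

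We have $\norm{|D_x|^{-\sigma}(fg)}_{L^2}\lesssim\norm f_{H^{-\sigma}}\norm g_{H^{1-\sigma}}$. For frequencies $|\xi|\ge1$ this is \eqref{product}. For $|\xi|\le1$, Cauchy--Schwarz bounds $|\widehat{fg}(\xi)|$ by the right side, and $|\xi|^{-2\sigma}$ is integrable. Rescaling $x$ by $\lambda$ gives
\[
\norm{|D_x|^{-\sigma}(fg)}_{L^2}\lesssim\lambda^{\sigma-1/2}\norm f_{-\sigma,\lambda}\norm g_{1-\sigma,\lambda}.
\]
This implies \eqref{f3}, and \eqref{f4} is its dual.
\end{proof}

\section{A normal form}\label{sec:NF}

In this section $s=-\sigma$ with $0<\sigma<1/2$. Let $J_\lambda=\frac12\partial_x^{-1}(1-P_{\le\lambda})$, so that
\begin{equation}\label{Jlambda}
\norm{J_\lambda g}_{a,\lambda}\lesssim\lambda^{a-b-1}\norm g_{b,\lambda}\qquad(a\le b+1).
\end{equation}
Define the real bilinear map $b_\lambda(f,g)=J\re(\overline f\,J_\lambda g)$. For a spinor $\psi$ and a real function $f$, set
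\begin{align*}
\sB^\lambda_\pm&=b_\lambda(\psi_\pm,\psi_\mp),\\
\sQ^\lambda_\pm&=J\re(\overline{\psi_\pm}\,P_{\le\lambda}\psi_\mp),\\
\sC^\lambda_\pm(f)&=b_\lambda(if\psi_\mp,\psi_\mp)+b_\lambda(\psi_\pm,if\psi_\pm),\\
\sR^\lambda_\pm&=b_\lambda(\ell_\pm,\psi_\mp)+b_\lambda(\psi_\pm,\ell_\mp)+\sum\nolimits_kb_\lambda(ig_k\psi_\mp,ig_k\psi_\pm),\\
\sG^\lambda_{\pm,k}&=b_\lambda(ig_k\psi_\mp,\psi_\mp)+b_\lambda(\psi_\pm,ig_k\psi_\pm).
\end{align*}

\begin{lemma}\label{lem:NFbounds}
Let $\sigma\le r\le1-\sigma$ and $q=\norm\psi_{-\sigma,\lambda}^2$. Uniformly in $\lambda$,
\begin{gather}
\norm{\sB^\lambda_\pm}_{H^{1-\sigma}}+\norm{\sR^\lambda_\pm}_{H^{1-\sigma}}+\norm{\sG^\lambda_\pm}_{\ell^2H^{1-\sigma}}+\lambda^{-1}\norm{\sQ^\lambda_\pm}_{H^{1-\sigma}}\lesssim q,\label{n1}\\
\norm{\sB^\lambda_\pm}_\cA\lesssim\lambda^{2\sigma-1}q,\qquad\norm{\sQ^\lambda_\pm}_\cA\lesssim\lambda^{2\sigma}q,\label{n2}\\
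\norm{\sC^\lambda_\pm(f)}_\cA\lesssim q\min\bigl(\lambda^{2\sigma-1}\norm f_\cA,\ \norm f_{H^\sigma}\bigr),\label{n3}\\
\norm{\sC^\lambda_\pm(f)}_{H^r}\lesssim q\norm f_{H^r}.\label{n4}
\end{gather}
The same bounds hold for the underlying multilinear maps.
\end{lemma}

\begin{proof}
By \eqref{f3}, \eqref{f2} and \eqref{Jlambda},
\begin{equation}\label{bbound}
\norm{b_\lambda(f,g)}_{H^{1-\sigma}}+\lambda^{1-2\sigma}\norm{b_\lambda(f,g)}_\cA\lesssim\norm f_{-\sigma,\lambda}\norm g_{-\sigma,\lambda}.
\end{equation}
With \eqref{HS2} and Cauchy--Schwarz in $k$, this gives the bounds for $\sB$, $\sR$ and $\sG$. Those for $\sQ$ follow from \eqref{f3} and \eqref{f2}, because $\norm{P_{\le\lambda}g}_{a,\lambda}\lesssim\lambda^{a+\sigma}\norm g_{-\sigma,\lambda}$.

From \eqref{bbound} and \eqref{f1} we get the first bound in \eqref{n3}, and also \eqref{n4} for $r=1-\sigma$. For the second bound in \eqref{n3}, apply \eqref{f2} with parameter $1$ to the first term of $\sC^\lambda_\pm(f)$, and with parameter $\lambda$ to the second:
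\[
\norm{\sC^\lambda_\pm(f)}_\cA\lesssim\norm f_{H^\sigma}\norm{\overline{\psi_\mp}J_\lambda\psi_\mp}_{H^{-\sigma}}+\norm{\psi_\pm}_{-\sigma,\lambda}\norm{f\psi_\pm}_{\sigma-1,\lambda}.
\]
Now use \eqref{f3} and \eqref{f4}. Since $\cA\subset H^\sigma$, we also obtain \eqref{n4} for $r=\sigma$. The remaining values of $r$ follow by interpolation of the linear map $f\mapsto\sC^\lambda_\pm(f)$.
\end{proof}

\begin{lemma}\label{lem:NF}
Assume \eqref{range} and \eqref{noise}. Let $\psi$ and $\vec\phi$ be adapted and continuous on $[0,\tau)$, with values in $H^{-\sigma}$ and $H^r$, and suppose that \eqref{Dirac} holds. Then the limit \eqref{limit} exists. Moreover, for each $\lambda$, equation \eqref{KG} is equivalent to the following equation for $\chi^\lambda_\pm=\phi_\pm+\sB^\lambda_\pm$:
\begin{equation}\label{chi}
d_\pm\chi^\lambda_\pm=\bigl[\mathcal L_\pm\mp\sQ^\lambda_\pm+\sC^\lambda_\pm(\phi)+\sR^\lambda_\pm\bigr]dt+\sum_k\bigl[\sG^\lambda_{\pm,k}\mp\tfrac12J(h_k\phi)\bigr]dB_k .
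\end{equation}
\end{lemma}

\begin{proof}
The process $w=P_{\le n}\psi$ is an It\^o process in every Sobolev space. We have $d_\pm w_\mp=d_\mp w_\mp\pm2\partial_xw_\mp\,dt$ and $2J_\lambda\partial_x=1-P_{\le\lambda}$. So It\^o's product rule gives
\begin{align*}
d_\pm b_\lambda(w_\pm,w_\mp)={}&\pm J\re(\overline{w_+}w_-)\,dt\mp J\re(\overline{w_\pm}P_{\le\lambda}w_\mp)\,dt
+b_\lambda(d_\pm w_\pm,w_\mp)+b_\lambda(w_\pm,d_\mp w_\mp)\\
&+\sum\nolimits_kb_\lambda\bigl(P_{\le n}(ig_k\psi_\mp),P_{\le n}(ig_k\psi_\pm)\bigr)\,dt .
\end{align*}
Insert \eqref{Dirac} and integrate in time, stopping when the norm of $(\psi,\vec\phi)$ reaches a given level. By \eqref{f4}, $\phi\psi$ is continuous in $H^{\sigma-1}$. By \eqref{product}, $b_\lambda$ maps both $H^{\sigma-1}\times H^{-\sigma}$ and $H^{-\sigma}\times H^{\sigma-1}$ boundedly into $L^2$.

Now let $n\to\infty$, and use these facts together with \eqref{HS2}, dominated convergence and the It\^o isometry. Every term other than the first on the right converges in $H^{-1}$, in probability. Therefore the first term converges as well. The limiting identity is
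\[
d_\pm\sB^\lambda_\pm=\bigl[\pm J\re(\overline{\psi_+}\psi_-)\mp\sQ^\lambda_\pm+\sC^\lambda_\pm(\phi)+\sR^\lambda_\pm\bigr]dt+\sum\nolimits_k\sG^\lambda_{\pm,k}\,dB_k ,
\]
which is the difference of \eqref{chi} and \eqref{KG}.
\end{proof}

\section{Local well-posedness}\label{sec:local}

\subsection{Setting}
Put $\chi_\pm=\phi_\pm$ if $s\ge0$, and $\chi_\pm=\chi^1_\pm$ if $s<0$. Our unknown is
\[
U=(\psi_+,\psi_-,\chi_+,\chi_-)\in\cH=H^s\times H^s\times H^r\times H^r ,
\]
with the last two components real. The map $\mathbf u\mapsto U$ is a bijection, since $\sB^1_\pm$ depends on $\psi$ alone. By \eqref{n1}, this map and its inverse are Lipschitz on bounded sets.

We write \eqref{Dirac} together with \eqref{KG} (for $s\ge0$) or \eqref{chi} (for $s<0$) as
\begin{equation}\label{mild}
U=S(t)U_0+\cD\mathbf N(U)+\cS\mathbf M(U).
\end{equation}
Here $S,\cD,\cS$ act on each component with the corresponding sign, and $\mathbf N(0)=\mathbf M(0)=0$. By Lemma \ref{lem:NF}, \eqref{mild} is equivalent to \eqref{Ito}. Let
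\[
\norm U_{\cX(I)}=\sum_\pm\bigl(\norm{\psi_\pm}_{X^s_\pm}+\norm{\chi_\pm}_{C_tH^r}\bigr).
\]
Let $\cY(I)$ be the space of sources with spinor components in $Y^s_\pm$ and scalar components in $L^1_tH^r+JY^s_\pm$. As $r\le s+1$, the estimates \eqref{Duhamel} and \eqref{Doob} give
\begin{equation}\label{linear}
\norm{\cD A}_{\cX(I)}\lesssim\norm A_{\cY(I)},\qquad\E\norm{\cS G}_{\cX(I)}^2\lesssim\E\norm G_{L^2(I,\ell^2\cH)}^2 .
\end{equation}
Multiplication by a bounded function of $t$ is bounded on $\cY(I)$. We abbreviate $\norm U_t=\norm U_{\cX([0,t])}$. For an adapted process with paths in $\cX$, this quantity is adapted, nondecreasing and, by dominated convergence, continuous in $t$.

If $|I|\le1$ and $U,U'$ have norm at most $2R$ in $\cX(I)$, then
\begin{equation}\label{Lip}
\norm{\mathbf N(U)-\mathbf N(U')}_{\cY(I)}+\norm{\mathbf M(U)-\mathbf M(U')}_{L^2(I,\ell^2\cH)}\le C_R|I|^{1/2}\norm{U-U'}_{\cX(I)} .
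\end{equation}
Indeed, \eqref{bil1} handles $\phi\psi_\mp$, and also $\overline{\psi_+}\psi_-$ when $s\ge0$. By Lemmas \ref{lem:HS} and \ref{lem:NFbounds}, every other term is a continuous polynomial map from $\cH$ to $\cH$ or to $\ell^2\cH$.

\subsection{Uniqueness}
We first show that the auxiliary norm is automatically finite.

\begin{lemma}\label{lem:auto}
Let $s=-\sigma\le0$. Every solution on $[0,\tau)$ almost surely belongs to $\cX([0,t])$ for all $t<\tau$.
\end{lemma}

\begin{proof}
All spaces are taken over $[0,t]$. The drift and diffusion coefficients of $\chi_\pm$ are continuous in $H^\sigma$ and $\ell^2H^\sigma$. For $\sigma>0$ this follows from Lemmas \ref{lem:HS} and \ref{lem:NFbounds}, and for $\sigma=0$ from \eqref{HS1} and \eqref{product}. Hence $\chi_\pm\in X^\sigma_\pm$, by \eqref{Duhamel}, \eqref{Doob} and localisation. In the same way,
\begin{equation}\label{rest}
\psi_\pm-i\cD_\pm(\phi\psi_\mp)\in X^{-\sigma}_\pm\subset Z^{-\sigma}_\pm .
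\end{equation}
Lemma \ref{lem:para}, applied to $L^2_{t,x}\cdot L^2_{t,x}\subset L^1_{t,x}$, gives $\phi\psi_\mp\in(L^1_{t,x})^{-\sigma}$. So $\psi_\pm\in Z^{-\sigma}_\pm$ by \eqref{Duhamel} and \eqref{rest}.

Now apply Lemma \ref{lem:para} to the first two inequalities in \eqref{Holder}. It gives
\[
\chi_\mp\psi_\mp\in F^\sigma_\mp\cdot L^2_tH^{-\sigma}\subset Y^{-\sigma}_\pm,\qquad
\chi_\pm\psi_\mp\in X^\sigma_\pm\cdot Z^{-\sigma}_\mp\subset Y^{-\sigma}_\pm .
\]
The remainder $(\phi-\chi_+-\chi_-)\psi_\mp$ vanishes if $\sigma=0$. Otherwise it lies in $C_tH^{-\sigma}$, by \eqref{n1} and \eqref{f3}. Thus $\phi\psi_\mp\in Y^{-\sigma}_\pm$, and \eqref{Duhamel} and \eqref{rest} show that $\psi_\pm\in X^{-\sigma}_\pm$.
\end{proof}

Let $U$ and $U'$ be solutions on $[0,\tau)$ and $[0,\tau')$ with the same data. We claim that they agree on $[0,\tau\wedge\tau')$.

If $s>0$, they are also solutions for the indices $(0,r_0)$, where $r_0=\min(r,1)$. Hypothesis \eqref{noise} holds for these indices, because $[\kk_2]_{r,r-1}<\infty$ implies $\kk_2\in H^{r-1}$. So we may assume $s\le0$, and Lemma \ref{lem:auto} applies.

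Let $\nu$ be the minimum of $\tau$, $\tau'$ and the first time at which $\norm U_t+\norm{U'}_t\ge R$. The process
\[
\Delta=\cD\bigl[\mathbf 1_{t<\nu}(\mathbf N(U)-\mathbf N(U'))\bigr]+\cS\bigl[\mathbf 1_{t<\nu}(\mathbf M(U)-\mathbf M(U'))\bigr]
\]
is defined for all $t\ge0$ and equals $U-U'$ on $[0,\nu)$. By \eqref{linear} and \eqref{Lip}, the function $\gamma(t)=(\E\norm\Delta_t^2)^{1/2}$ is finite and satisfies \eqref{step}. Since $\gamma(0)=0$, we get $\Delta=0$. Letting $R\to\infty$ proves the claim.

\subsection{Existence and continuous dependence}
For $R\in\mathbb N$ put $\Theta_U(t)=\theta(\norm U_t/R)$, and consider the truncated equation
\begin{equation}\label{trunc}
U=S(t)U_0+\cD[\Theta_U\mathbf N(U)]+\cS[\Theta_U\mathbf M(U)].
\end{equation}
Let $I=[t_0,t_1]$ with $|I|\le1$. By \eqref{Lip}, the two truncated coefficients are bounded by $C_R$ in $\cY(I)$ and $L^2(I,\ell^2\cH)$. Moreover,
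\begin{multline}\label{Liptrunc}
\norm{\Theta_U\mathbf N(U)-\Theta_{U'}\mathbf N(U')}_{\cY(I)}+\norm{\Theta_U\mathbf M(U)-\Theta_{U'}\mathbf M(U')}_{L^2(I,\ell^2\cH)}\\
\le C_R|I|^{1/2}\norm{U-U'}_{t_1}.
\end{multline}
To see this, suppose by symmetry that $\norm{U'}_t$ reaches $2R$ no later than $\norm U_t$ does. Write the first difference as
\[
(\Theta_U-\Theta_{U'})\mathbf N(U)+\Theta_{U'}(\mathbf N(U)-\mathbf N(U')).
\]
The first term is supported where $\norm U_t\le2R$, and $|\Theta_U-\Theta_{U'}|\lesssim\norm{U-U'}_{t_1}$. The second term is supported where both norms are at most $2R$. So \eqref{Lip} applies to each. The same argument works for $\mathbf M$.

Suppose \eqref{trunc} has been solved on $[0,t_0]$. Consider the adapted continuous extensions $U$ with $U-S(t-t_0)U(t_0)\in L^2(\Omega,\cX(I))$. By \eqref{linear} and \eqref{Liptrunc}, the right side of \eqref{trunc} is a contraction on this complete metric space once $|I|$ is small, depending only on $R$. By induction, \eqref{trunc} has a unique global solution $U^R$. No moment of $U_0$ has been used.

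The process $U^R$ solves \eqref{mild} up to $\tau_R=\inf\{t:\norm{U^R}_t\ge R\}$. By uniqueness, the $\tau_R$ increase, and the $U^R$ define a solution $U$ on $[0,\tau)$, where $\tau=\sup_R\tau_R$. By continuity of the norm, $\tau>0$, and $\tau_R<\tau$ whenever $\tau_R$ is finite.

For (iii), let $A_j=\{\norm{U^j_0-U_0}_\cH\le1\}\in\mathcal F_0$. By \eqref{Liptrunc}, the function $\gamma(t)=(\E\mathbf 1_{A_j}\norm{U^{j,R}-U^R}_t^2)^{1/2}$ is finite and satisfies \eqref{step} uniformly in $j$. Also $\gamma(0)\to0$ and $\mathbb P(A_j)\to1$ as $j\to\infty$. Hence $\norm{U^{j,R}-U^R}_T\to0$ in probability. Since $\{\tau>T\}$ is the increasing union of the events $\{\norm{U^R}_T<R-1\}$, assertion (iii) follows.

For $A\in\mathcal F_0$, the solution of \eqref{trunc} with data $\mathbf 1_AU_0$ is $\mathbf 1_AU^R$. So, in proving the remaining assertions, \emph{we may and do assume that the norm of the data is bounded by a deterministic constant.}

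\subsection{Continuation}

\begin{lemma}\label{lem:cont}
Let $T<\infty$ and let $\nu\le\tau\wedge T$ be a stopping time. Suppose that the following quantity is bounded by a deterministic constant for $t<\nu$:
\[
\norm{\phi(t)}_{L^2}+\norm\psi_{E([0,t])}\quad\text{if }s\ge0,\qquad\qquad\norm{\psi(t)}_{H^s}\quad\text{if }s<0 .
\]
Then $\nu<\tau$ almost surely.
\end{lemma}

\begin{proof}
Suppose first that $s<0$. By Lemmas \ref{lem:HS} and \ref{lem:NFbounds}, the coefficients of \eqref{chi} with $\lambda=1$ are bounded on $[0,\nu)$, in $H^r$ and $\ell^2H^r$, by $C(1+\sum_\pm\norm{\chi_\pm}_{H^r})$. Apply \eqref{Doob} and Gronwall's inequality up to time $\nu\wedge\tau_R$, and let $R\to\infty$. This gives $\E\sup_{t<\nu}\norm{U(t)}_\cH^2<\infty$. After a further stopping, which changes $\nu$ only on an event of arbitrarily small probability, we may assume that $\norm{U(t)}_\cH$ is bounded by a deterministic constant on $[0,\nu)$.

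For either sign of $s$ we now have, on intervals $I\subset[0,\nu)$ with $|I|\le1$,
\[
\norm{\mathbf N(U)}_{\cY(I)}+\norm{\mathbf M(U)}_{L^2(I,\ell^2\cH)}\le C|I|^{1/2}\norm U_{\cX(I)},
\]
with $C$ deterministic. This follows from \eqref{bil1} if $s<0$, and from \eqref{bil2} if $s\ge0$. Therefore $\gamma(t)=(\E\norm U_{t\wedge\nu\wedge\tau_R}^2)^{1/2}$ satisfies \eqref{step} uniformly in $R$. On $\{\nu=\tau\}$ we have $\norm U_{T\wedge\nu\wedge\tau_R}\ge R$. Hence $\mathbb P(\nu=\tau)\lesssim R^{-2}$ for every $R$.
\end{proof}

For $s<0$, assertion (ii) of Theorem \ref{thm:local} follows by stopping when $\norm{\psi(t)}_{H^s}$ reaches a given level. For $s\ge0$ it holds because $\tau=\infty$, as we show in Section \ref{sec:pos}. Uniqueness and (ii) together give (i). Assertion (iv) is proved next.

\section{Charge and flux}\label{sec:charge}

Let $P$ be $P_K$ or $P_{\le K}$. Put $w=P\psi$ and $c_k=P(g_k\psi)-g_kw$. Then
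\[
dw+\alpha\partial_xw\,dt=\bigl[i\beta P(\phi\psi)-iM\beta w-\kappa w\bigr]dt+i\beta\sum\nolimits_k(g_kw+c_k)\,dB_k ,
\]
and $w$ is an It\^o process in $H^1$. Apply It\^o's formula to $|w|^2$, using $\re(iw^*\beta w)=0$ and $\sum_kg_k^2=2\kappa$. We find
\begin{equation}\label{balance}
d|w|^2+\partial_x\bigl(|w_+|^2-|w_-|^2\bigr)dt=(D+D')\,dt+\sum\nolimits_k\mu_k\,dB_k,
\end{equation}
where
\[
D=2\re\bigl(iw^*\beta P(\phi\psi)\bigr),\qquad
D'=\sum\nolimits_k\bigl(2g_k\re(w^*c_k)+|c_k|^2\bigr),\qquad
\mu_k=2\re(iw^*\beta c_k).
\]
The left side of \eqref{balance} equals $d_\pm|w|^2\mp2\partial_x|w_\mp|^2dt$. So the flux $\Lambda_\pm(y)=\int_0^t|w_\mp(t',y\pm t')|^2\,dt'$ satisfies
\begin{equation}\label{flux}
\pm2\partial_y\Lambda_\pm=|w(t,y\pm t)|^2-|w(0,y)|^2-\int_0^t(D+D')^\pm\,dt'-\sum_k\int_0^t\mu_k^\pm\,dB_k .
\end{equation}
Note that $\norm{\Lambda_\pm}_{L^\infty}=\norm{w_\mp}_{F_\mp([0,t])}^2$.

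\begin{lemma}\label{lem:charge}
If $s\ge0$, then almost surely $\norm{\psi(t)}_{L^2}=\norm{\psi_0}_{L^2}$ and $\norm\psi_{E([0,t])}\le3\norm{\psi_0}_{L^2}$ for all $t<\tau$.
\end{lemma}

\begin{proof}
Take $P=P_{\le n}$ and let $n\to\infty$. Translations in $x$ are strongly continuous on $X_\pm$ and $Y_\pm$. So $w_\pm\to\psi_\pm$ in $X_\pm$ and $P(\phi\psi_\mp)\to\phi\psi_\mp$ in $Y_\pm$. By \eqref{Holder}, $D$ converges in $L^1_{t,x}$ to $2\re(i\phi\psi^*\beta\psi)=0$. By \eqref{HS2}, $(c_k)\to0$ in $\ell^2L^2$, locally uniformly in $t$.

Testing \eqref{balance} against a countable dense set of test functions, we conclude that almost surely
\[
\partial_t|\psi|^2+\partial_x(|\psi_+|^2-|\psi_-|^2)=0 .
\]
As $\psi\in C_tL^2$, the charge is conserved. Moreover, \eqref{flux} holds for $w=\psi$ without its last two terms. Since $\Lambda_\pm\in L^1$, we get $\norm{\Lambda_\pm}_{L^\infty}\le\norm{\partial_y\Lambda_\pm}_{L^1}\le\norm{\psi_0}_{L^2}^2$.
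\end{proof}

Below the charge, the natural size of $\norm w_E^2$ is $K^{2\sigma}$. The next lemma shows that the noise contributes less.

\begin{lemma}\label{lem:almost}
Let $s=-\sigma<0$. Let $\nu\le T$ be a stopping time with $\nu<\tau$, and suppose that $\norm{\psi(t)}_{-\sigma,K}\le C_0$ on $[0,\nu]$. Then
\[
\E\norm w_{E([0,\nu])}^2\lesssim\E\norm{w(0)}_{L^2}^2+\E\norm D_{L^1([0,\nu]\times\R)}+K^{3\sigma/2},
\]
with a constant depending only on $\sigma$, $T$, $C_0$ and $\kk_1$.
\end{lemma}

\begin{proof}
On $[0,\nu]$ we have $\norm w_{L^2}\lesssim K^\sigma$, and $\norm c_{\ell^2L^2}\lesssim1$ by \eqref{HS3}. Hence $\norm{D'}_{L^1_x}+\norm\mu_{\ell^2L^1_x}\lesssim K^\sigma$. Integrating \eqref{balance} in $x$ and using Doob's inequality, we obtain the asserted bound for $\E\sup_{t\le\nu}\norm{w(t)}_{L^2}^2$.

Let $a=(1-\sigma)/2$ and $1/p=1-\sigma/2$, so that $L^p\subset H^{-a}$. By the inequalities of H\"older and Bernstein,
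\[
\norm\mu_{\ell^2H^{-a}}\lesssim\norm w_{L^{1/a}}\norm c_{\ell^2L^2}\lesssim K^{3\sigma/2}.
\]
So at $t=\nu$ the stochastic integral in \eqref{flux} has norm $O(K^{3\sigma/2})$ in $L^2(\Omega,H^{-a})$. The other terms on the right of \eqref{flux}, and $\Lambda_\pm$ itself, are bounded in $L^1_y$ by a constant times
\[
\sup_{t\le\nu}\norm{w(t)}_{L^2}^2+\norm D_{L^1_{t,x}}+K^\sigma .
\]
Since $a<1/2$, the operator $(1+\partial_y)^{-1}$ maps both $L^1$ and $H^{-a}$ into $L^\infty$. Applying it to $\Lambda_\pm+\partial_y\Lambda_\pm$ gives the bound for $\E\norm{\Lambda_\pm}_{L^\infty}$.
\end{proof}

\section{Global existence}\label{sec:global}

Fix $T\ge1$. We must show that $\mathbb P(\tau\le T)=0$. Implicit constants may depend on $T$, the indices, the masses, the kernels and the deterministic bound on the data.

\subsection{Finite charge}\label{sec:pos}
Let $s\ge0$ and $r_0=\min(r,1)$. By Lemma \ref{lem:charge} and \eqref{Holder}, $\overline{\psi_+}\psi_-$ is bounded in $Y_\pm([0,t])$, uniformly for $t<\tau\wedge T$. By \eqref{Duhamel}, its contribution to $\phi_\pm(t)$ in \eqref{KG} is bounded in $H^1$ by a deterministic constant.

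The other coefficients of \eqref{KG} are linear in $\vec\phi$ and bounded on $H^{r_0}$. So \eqref{Doob} and Gronwall's inequality, applied up to time $\tau_R$, give
\[
\E\sup_{t<\tau\wedge T}\norm{\vec\phi(t)}_{H^{r_0}}^2<\infty .
\]
Let $\nu_j$ be the minimum of $\tau\wedge T$ and the first time at which $\norm{\phi(t)}_{L^2}\ge j$. Almost surely, $\nu_j=\tau\wedge T$ for large $j$. On the other hand, $\nu_j<\tau$ by Lemmas \ref{lem:cont} and \ref{lem:charge}. Hence $\tau>T$.

\subsection{Infinite charge: the stopping time}
From now on $s=-\sigma$ with $\sigma>0$ and $4\sigma^2+\sigma\le1$, and $\rho$ is as in \eqref{noise2}. Let $0<\varepsilon<1$ and let $N$ be large. Implicit constants are independent of $\varepsilon$ and $N$, and $o(1)$ refers to $N\to\infty$.

Put $\Pi_N=P_{\le N}$ and $\Pi_K=P_K$ for $K>N$. Define
\[
\cE(t)^2=\sum_{K\ge N}K^{-2\sigma}\norm{\Pi_K\psi}_{E([0,t])}^2\qquad(t<\tau).
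\]
This is adapted, nondecreasing, and finite by \eqref{embed}. Each term is continuous in $t$, since $\Pi_K\psi$ is bounded on $[0,t]\times\R$. So $\cE$ is continuous by dominated convergence. Also $\norm{\psi(t)}_{-\sigma,K}\lesssim\cE(t)$ for all $K\ge N$.

Let $\nu$ be the minimum of $\tau\wedge T$ and the first time at which $\cE(t)\ge\varepsilon$. By Lemma \ref{lem:cont}, $\nu<\tau$ almost surely. Hence $\cE(\nu)\ge\varepsilon$ on $\{\tau\le T\}$, and
\begin{equation}\label{Markov}
\mathbb P(\tau\le T)\le\varepsilon^{-2}\,\E\,\cE(\nu)^2 .
\end{equation}

All space-time norms below are taken over $[0,\nu]$, and we write $q_K=\norm{\Pi_K\psi}_E$. On $\{\nu>0\}$ we have $\cE(\nu)\le\varepsilon$. So on this event, for $K\ge N$,
\begin{equation}\label{boot}
\sup_{t\le\nu}\norm{\psi(t)}_{-\sigma,K}\lesssim\varepsilon,\qquad
\norm{P_{\le K}\psi}_E\le\sum_{N\le L\le K}q_L\lesssim\varepsilon K^\sigma .
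\end{equation}
On $\{\nu=0\}$ all time integrals vanish, and the first bound holds with $1$ in place of $\varepsilon$.

\subsection{The size of the scalar field}
Let $z_\pm(t)=S_\pm(t)\phi_\pm(0)$ and $z=z_++z_-$. Then $\norm{z(t)}_{H^\sigma}\lesssim1$.

\begin{lemma}\label{lem:size}
We have $\E\sup_{t\le\nu}\norm{\vec\phi}_{H^\sigma}^2\lesssim N^{4\sigma}$. If $\sigma\ge1/4$ and $N$ is large, then also $\E\sup_{t\le\nu}\norm{\phi-z}_\cA^2\lesssim N^{4\sigma}$.
\end{lemma}

\begin{proof}
We use \eqref{chi} with $\lambda=N$. By \eqref{noise2} and \eqref{HS1},
\begin{equation}\label{smooth}
\norm{\mathcal L_\pm}_{H^\rho}+\norm{(J(h_k\phi))_k}_{\ell^2H^\rho}\lesssim\norm{\vec\phi}_{H^\sigma}.
\end{equation}
Combine this with Lemma \ref{lem:NFbounds}, \eqref{boot} and $\cA\subset H^\sigma$. We see that $\norm{\chi^N_\pm-\phi_\pm}_{H^\sigma}\lesssim1$, and that the coefficients of \eqref{chi} are bounded in $H^\sigma$ and $\ell^2H^\sigma$ by a constant times $\norm{\vec\phi}_{H^\sigma}+N^{2\sigma}$. The first claim follows from \eqref{Doob} and Gronwall's inequality, applied up to time $\nu\wedge\tau_R$, on letting $R\to\infty$.

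If $\sigma\ge1/4$, then $\rho>1/2$, so both $H^\rho$ and $H^{1-\sigma}$ embed in $\cA$. Write
\begin{align*}
\phi_\pm-z_\pm={}&\cD_\pm\sC^N_\pm(\phi-z)+S_\pm(t)\sB^N_\pm(0)-\sB^N_\pm(t)\\
&+\cD_\pm\bigl[\mathcal L_\pm\mp\sQ^N_\pm+\sC^N_\pm(z)+\sR^N_\pm\bigr]+\cS_\pm\bigl[\sG^N_{\pm,k}\mp\tfrac12J(h_k\phi)\bigr].
\end{align*}
By \eqref{n1}--\eqref{n3}, \eqref{smooth}, \eqref{Doob} and the first claim, the $L^\infty_t\cA$ norm of every term on the right but the first is $O(N^{2\sigma})$ in $L^2(\Omega)$. The first term has finite $L^\infty_t\cA$ norm by the second bound in \eqref{n3}, so $\norm{\phi-z}_{L^\infty_t\cA}$ is almost surely finite. By the first bound in \eqref{n3}, the norm of that term is at most $CN^{2\sigma-1}\norm{\phi-z}_{L^\infty_t\cA}$. After summing over the signs, we can absorb it for large $N$.
\end{proof}

\subsection{The variation of the scalar field}
Define the seminorms
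\[
p_\pm(f)=N^{-1}\norm{\partial_xP_{\le N}f}_{X_\pm}+\Bigl(\sum_{L>N}(L/N)^{2\sigma}\norm{P_Lf}_{X_\pm}^2\Bigr)^{1/2}.
\]
Bernstein's inequality, \eqref{embed}, \eqref{Duhamel} and summation of geometric series give
\begin{equation}\label{pbounds}
p_\pm(f)\lesssim N^{-a}\norm f_{X^a_\pm}\quad(\sigma\le a<1),\qquad
p_\pm(\cD_\pm A)\lesssim N^{-1/2}\norm A_{L^\infty_t\cA}.
\end{equation}
We now fix the dyadic number $\lambda\ge N$ with $N^{1/(2\sigma)}\le\lambda<2N^{1/(2\sigma)}$.

\begin{lemma}\label{lem:variation}
We have $\E\,p_\pm(\chi^\lambda_\pm)\lesssim\varepsilon^2+o(1)$.
\end{lemma}

\begin{proof}
We estimate the terms of the mild form of \eqref{chi} in turn.

\emph{Lower order terms.} By \eqref{n1} and \eqref{pbounds} with $a=\sigma$, the initial value and the terms $\sR^\lambda_\pm$ and $\sG^\lambda_\pm$ contribute $O(N^{-\sigma})$. By \eqref{smooth}, Lemma \ref{lem:size} and \eqref{pbounds} with $a=\rho$, the terms $\mathcal L_\pm$ and $J(h_k\phi)$ contribute $O(N^{2\sigma-\rho})=o(1)$. In both cases \eqref{Doob} is used for the stochastic integrals.

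\emph{The quadratic term.} Let $L\ge N$ and $L'=4\max(L,\lambda)\le4\lambda L/N$. In $P_{\le L}(\overline{\psi_\pm}P_{\le\lambda}\psi_\mp)$ we may replace $\psi_\pm$ by $P_{\le L'}\psi_\pm$. So \eqref{Holder} and \eqref{boot} give
\[
\norm{P_{\le L}(\overline{\psi_\pm}P_{\le\lambda}\psi_\mp)}_{Y_\pm}\lesssim\norm{P_{\le L'}\psi}_E\norm{P_{\le\lambda}\psi}_E\lesssim\varepsilon^2\lambda^{2\sigma}(L/N)^\sigma\lesssim\varepsilon^2N(L/N)^\sigma .
\]
It follows that $\norm{\partial_xP_{\le N}\sQ^\lambda_\pm}_{Y_\pm}\lesssim\varepsilon^2N$, and that $\norm{P_L\sQ^\lambda_\pm}_{Y_\pm}\lesssim\varepsilon^2(L/N)^{\sigma-1}$ for $L>N$. Since $2\sigma<1$, we obtain $p_\pm(\cD_\pm\sQ^\lambda_\pm)\lesssim\varepsilon^2$.

\emph{The cubic term.} We use the second bound in \eqref{pbounds}, together with \eqref{n3} and Lemma \ref{lem:size}. If $\sigma<1/4$, then
\[
\E\,p_\pm(\cD_\pm\sC^\lambda_\pm(\phi))\lesssim N^{-1/2}\,\E\sup_{t\le\nu}\norm\phi_{H^\sigma}\lesssim N^{2\sigma-1/2}=o(1).
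\]
If $\sigma\ge1/4$, we split $\phi=z+(\phi-z)$ and obtain
\[
\E\,p_\pm(\cD_\pm\sC^\lambda_\pm(\phi))\lesssim N^{-1/2}\bigl(1+\varepsilon^2\lambda^{2\sigma-1}N^{2\sigma}\bigr)\lesssim N^{-1/2}+\varepsilon^2N^{(4\sigma^2+\sigma-1)/(2\sigma)} .
\]
The last exponent is nonpositive by hypothesis.
\end{proof}

\subsection{Almost conservation}
Let $w_K=\Pi_K\psi$. For a real function $f$ put
\[
D_K[f]=2\re\bigl(iw_K^*\beta\,\Pi_K(f\psi)\bigr).
\]
Thus $D_K[\phi]$ is the term $D$ of Lemma \ref{lem:almost} for $P=\Pi_K$.

\begin{lemma}\label{lem:comm}
For real $f$ and either sign,
\[
\sum_{K\ge N}K^{-2\sigma}\norm{D_K[f]}_{L^1_{t,x}}\lesssim\cE(\nu)^2\min\bigl(\norm f_{L^\infty_t\cA},\ p_\pm(f)\bigr).
\]
\end{lemma}

\begin{proof}
At a fixed time, Cauchy--Schwarz gives
\[
\sum_{K\ge N}K^{-2\sigma}\norm{D_K[f]}_{L^1_x}\lesssim\norm\psi_{-\sigma,N}\norm{f\psi}_{-\sigma,N}.
\]
So the first bound follows from \eqref{f1}.

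For the second, put $f_K=P_{\le K}f$ and $v_K=P_{\le8K}\psi$. As $f_K$ is real, $\re(iw_K^*\beta f_Kw_K)=0$ pointwise. In $D_K[f]$ we may therefore replace $\Pi_K(f\psi)$ by
\begin{equation}\label{three}
\Pi_K(f\psi)-f_Kw_K=[\Pi_K,f_K]v_K+\Pi_K\bigl((f-f_K)v_K\bigr)+\sum_{L>8K}\Pi_K(\widetilde P_Lf\,w_L),
\end{equation}
where we used \eqref{split}. If $k_K$ is the convolution kernel of $\Pi_K$, then
\[
[\Pi_K,f_K]v_K(x)=-\int_0^1\!\!\int_\R y\,k_K(y)\,\partial_xf_K(x-\vartheta y)\,v_K(x-y)\,dy\,d\vartheta .
\]
Moreover $\norm{k_K}_{L^1}+K\norm{yk_K}_{L^1}\lesssim1$. Apply \eqref{trilinear} to each term of \eqref{three}, using the translation invariance of the norms. This gives
\[
\norm{D_K[f]}_{L^1_{t,x}}\lesssim q_K\bigl(K^{-1}\norm{\partial_xf_K}_{X_\pm}+\norm{f-f_K}_{X_\pm}\bigr)\sum_{N\le L\le8K}q_L+q_K\sum_{L>8K}\norm{\widetilde P_Lf}_{X_\pm}q_L .
\]
Since $\sum_{L>N}\norm{P_Lf}_{X_\pm}\lesssim p_\pm(f)$, the expression in parentheses is $O(p_\pm(f))$. By Cauchy--Schwarz, the last sum is $O(N^\sigma p_\pm(f)\cE(\nu))$. The proof is completed by the elementary bounds
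\[
\sum_{K\ge N}K^{-2\sigma}q_K\sum_{N\le L\le8K}q_L\lesssim\cE(\nu)^2,\qquad N^\sigma\sum_{K\ge N}K^{-2\sigma}q_K\lesssim\cE(\nu).\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:global}}
Decompose
\[
\phi=\chi^\lambda_++\chi^\lambda_--(\sB^\lambda_++\sB^\lambda_-)
\]
and apply Lemma \ref{lem:comm} to each of the three terms. The first two are controlled by Lemma \ref{lem:variation}. The third is $O(\lambda^{2\sigma-1})=o(1)$ in $L^\infty_t\cA$, by \eqref{n2}. Since $\cE(\nu)\le\varepsilon$ whenever $\nu>0$, we obtain
\[
\E\sum_{K\ge N}K^{-2\sigma}\norm{D_K[\phi]}_{L^1_{t,x}}\lesssim\varepsilon^4+o(1).
\]
By \eqref{boot}, Lemma \ref{lem:almost} applies to every $\Pi_K$ with the same constant. Multiply its conclusion by $K^{-2\sigma}$ and sum over $K\ge N$ to get
\[
\E\,\cE(\nu)^2\lesssim\E\norm{\psi_0}_{-\sigma,N}^2+N^{-\sigma/2}+\varepsilon^4+o(1).
\]
The first term on the right tends to zero as $N\to\infty$, by dominated convergence. So \eqref{Markov} gives $\mathbb P(\tau\le T)\lesssim\varepsilon^2$. Since $\varepsilon$ and $T$ were arbitrary, $\tau=\infty$ almost surely. \qed

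\end{document}
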